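\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pa}{\partial}

\title{Monotone Lagrangian submanifolds and fibrations over the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study closed monotone Lagrangian submanifolds $L\subset\C^n$ of even minimal Maslov number $N$. For every $n\ge 2N$ we construct a spin example with free fundamental group of rank two, so that no finite cover fibers over the circle. This answers a question of Damian negatively in all dimensions $n\ge4$. Conversely, we prove that if $L$ is spin and $6\le n<2N$ then $L$ does fiber. The proof uses solutions of a perturbed Cauchy--Riemann equation, and the space of disks of least area which break off from them, as geometric objects that dominate $L$.
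\end{abstract}

\maketitle

\section{Introduction}

Equip $\C^n$ with the Liouville form $\lambda=\frac12\operatorname{Im}(\bar z\cdot dz)$ and the symplectic form $d\lambda$. A closed connected Lagrangian submanifold $L\subset\C^n$ is \emph{monotone} if $[\lambda|_L]=\kappa\mu$ for some $\kappa>0$, where $\mu\in H^1(L;\Z)$ is the Maslov class. By Gromov's theorem \cite{Gromov} this class is non-zero. The \emph{minimal Maslov number} $N$ is the positive generator of the image of $\mu$, and it is even exactly when $L$ is orientable. Thus $L$ comes with a surjection
\[
\xi=\mu/N\colon \pi_1(L)\to\Z .
\]

The standard orientable examples fiber over the circle. These include those of Polterovich \cite{Polterovich}, products obtained by the method of Audin, Lalonde and Polterovich \cite{ALP}, and those built from intersections of real quadrics \cite{Mironov,Oganesyan}. Damian asked whether \emph{every} closed orientable monotone Lagrangian in $\C^n$ fibers over the circle \cite[Question 1]{Damian2}. The answer is yes for $n\le3$: in dimension three $L$ is the product of a circle and a surface \cite{Damian2,EvansKedra}. In higher dimensions Damian obtained partial positive results under hypotheses on the homology of the universal cover. Related restrictions, without monotonicity, are known for aspherical manifolds \cite{Fukaya,Irie} and for their connected sums in even dimensions \cite{Li}.

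We show that the answer depends on how $n$ compares with $2N$.

\begin{Theorem}\label{thm:examples}
For every even $N\ge2$ and every $n\ge 2N$ there is a closed spin monotone Lagrangian $L\subset\C^n$ of minimal Maslov number $N$ whose fundamental group is free of rank two. No finite cover of $L$ fibers over the circle.
\end{Theorem}

Taking $N=2$, Damian's question has a negative answer in every dimension $n\ge 4$. In the complementary range no hypothesis on the universal cover is needed.

\begin{Theorem}\label{thm:rigid}
Let $L\subset\C^n$ be a closed spin monotone Lagrangian of minimal Maslov number $N$, with $4\le n<2N$. Then:
\begin{enumerate}
\item Some $\beta\in\pi_1(L)$ with $\xi(\beta)=1$ has centralizer of finite index, and $\ker\xi$ is finitely presented.
\item The Novikov complexes of $\xi$ and $-\xi$, over the completions of $\Z[\pi_1(L)]$, are acyclic and have trivial torsion.
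\item If $n\ge6$, then $\xi$ is induced by a smooth fibration $L\to S^1$.
\end{enumerate}
If $n\le 2N-2$, there is moreover a closed oriented manifold $K$, possibly disconnected, and a map $K\times S^1\to L$ of degree one.
\end{Theorem}

\begin{Corollary}
Let $n\ge6$ and let $N\ge 2$ be even. All closed spin monotone Lagrangians in $\C^n$ of minimal Maslov number $N$ fiber over the circle if and only if $n<2N$.
\end{Corollary}

In the range $n<2N$ we do not decide smooth fibering when $n=4$ or $5$, where the fibering theorem is unavailable. Nor do we treat orientable Lagrangians in that range which are not spin.

The proof of Theorem \ref{thm:rigid} adapts the method of Ekholm and Smith \cite{ES}, who studied exact immersions with one double point. They consider Floer disks for a displacing Hamiltonian. The constant disks form one boundary component of the moduli space, and an index computation shows that a disk can break only once. The remaining boundary is therefore assembled from two closed manifolds, and it carries topological information about the Lagrangian. Here the inequality $n\le 2N-2$ replaces the hypothesis on double points, and the broken disks give the map $K\times S^1\to L$. When $n=2N-1$ a second breaking becomes possible. We then use the other ingredient of \cite{ES}, the vanishing of Floer homology lifted to a covering space, which is due to Damian \cite{Damian1}. We combine it with a space obtained by capping off the moduli space of least area disks. For $N=2$, the use of a circle bundle of disks to dominate $L$ and to find a large centralizer is due to Fukaya \cite{Fukaya} and to Evans and K\k{e}dra \cite{EvansKedra}. Detecting disks through a point by displacement follows \cite{Oh2,BC1}.

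The examples of Theorem \ref{thm:examples} are elementary. We spin a Lagrangian pair of pants, of the kind introduced in tropical geometry by Mikhalkin \cite{Mikhalkin}, Matessi \cite{Matessi} and Hicks \cite{Hicks}, and close up its one non-compact end by a variant of the trick in \cite{ALP}. Lagrangians of a similar topological shape arise from Haug's antisurgery \cite{Haug}. There monotonicity depends on the size of a surgery handle, and we know of no proof that the required size can be reached. In our construction the areas are fixed by the position of the tropical vertex.

Section \ref{sec:moduli} describes the moduli spaces and treats $n\le 2N-2$. Section \ref{sec:border} treats $n=2N-1$ and completes the proof of Theorem \ref{thm:rigid}, using a computation of torsion given in Appendix \ref{app}. Section \ref{sec:examples}, which is independent of the others, proves Theorem \ref{thm:examples}.

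Outside Section \ref{sec:examples}, $L$ is as in Theorem \ref{thm:rigid}. In particular $N\ge4$. We write $G=\pi_1(L)$.

\section{Moduli spaces and breaking}\label{sec:moduli}

\subsection{Novikov coefficients}
Let $\Lambda_+$ be the ring of formal sums $\sum_{g\in G} n_g g$, $n_g\in\Z$, whose support meets each set $\{\xi\le c\}$ in a finite set. Define $\Lambda_-$ in the same way using $-\xi$. The letter $\Lambda$ denotes either ring, regarded as a local system on $L$ by left multiplication. The \emph{Novikov complexes} are $\Lambda_\pm\otimes_{\Z[G]}C_*(\widetilde L)$, where $\widetilde L$ is the universal cover. By Poincar\'e duality and the involution $g\mapsto g^{-1}$, both are acyclic if and only if $H_*(L;\Lambda_\pm)=0$ for both signs, if and only if $H^*(L;\Lambda_\pm)=0$ for both signs.

\begin{Lemma}\label{lem:circle}
Let $E$ be a closed manifold with a free circle action, and let $f\colon E\to L$ take each orbit to a loop on which $\xi=1$. Then the homology and cohomology of $E$ with coefficients in $f^*\Lambda$ vanish. If $E$ is connected, then $f_*\pi_1(E)$ centralizes the class $\beta$ of an orbit.
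\end{Lemma}

\begin{proof}
Since $\xi(\beta)\neq0$, the element $1-\beta$ is a unit of $\Lambda$. So the twisted homology and cohomology of each orbit vanish, and the Serre spectral sequence gives the first claim. The class of an orbit is central in $\pi_1(E)$, which gives the second.
\end{proof}

\begin{Lemma}\label{lem:fp}
If $\xi(\beta)=1$ and the centralizer $G'$ of $\beta$ has finite index, then $\ker\xi$ is finitely presented.
\end{Lemma}

\begin{proof}
We have $G'=\langle\beta\rangle\times(G'\cap\ker\xi)$. Thus $G'\cap\ker\xi\cong G'/\langle\beta\rangle$ is finitely presented, and it has finite index in $\ker\xi$.
\end{proof}

\subsection{Disks of least area}
Fix a generic tame almost complex structure $J$ which is standard outside a compact set. Let $\MM$ be the space of $J$-holomorphic disks with boundary on $L$, of Maslov index $N$ and with one boundary marked point, modulo reparametrization. These disks have the least possible positive area. Hence they cannot bubble, and they are simple by \cite{Lazzarini}. So $\MM$ is a closed manifold of dimension $n+N-2$, see \cite{BC1}. The spin structure orients $\MM$ and the other moduli spaces below, compatibly with gluing \cite{FOOO}.

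Forgetting the marked point makes $\MM$ an oriented circle bundle. Reducing its structure group, we obtain a free action $(t,v)\mapsto t\cdot v$ of $S^1=\R/\Z$, which moves the marked point around the boundary. The evaluation map $\ev\colon\MM\to L$ satisfies the hypothesis of Lemma \ref{lem:circle}.

\subsection{Floer disks}
Choose a compactly supported Hamiltonian $H$ whose time one map displaces $L$. As in \cite{Oh2} and \cite[Section 3]{ES}, consider pairs $(r,u)$, with $r\in[0,\infty)$ and $u\colon(D,\pa D)\to(\C^n,L)$, which satisfy
\begin{equation}\label{eq:floer}
(du+\gamma_r\otimes X_H)^{0,1}=0 .
\end{equation}
Here $\gamma_0=0$, and for large $r$ the $1$-form $\gamma_r$ is a cut-off of $dt$, equal to $dt$ on the part $|s|\le r$ of $D\setminus\{\pm1\}\cong\R\times[0,1]$. Let $\FF_j$ be the space of solutions of Maslov index $-jN$, for $j\ge0$. We use the following standard facts.
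\begin{itemize}
\item The energy and the parameter $r$ are bounded on each $\FF_j$. The bound on $r$ holds because $H$ displaces $L$.
\item For generic data $\FF_j$ is an oriented manifold of dimension $n+1-jN$.
\item The solutions with $r=0$ are the constant maps. They form the boundary of $\FF_0$, a copy of $L$.
\item A sequence in $\FF_j$ has a subsequence converging to an element of $\FF_{j+k}$, $k\geq 0$, with holomorphic disks of total Maslov index $kN$ attached.
\end{itemize}

Suppose now that $n\le 2N-2$. Then $\FF_j$ is empty for $j\ge2$, so $\FF_1$ is a closed manifold. For generic data the fiber product
\[
K=\{(u,v)\in\FF_1\times\MM\colon u(1)=\ev(v)\}
\]
is a closed oriented manifold of dimension $n-1$.

\begin{Proposition}\label{prop:degree}
If $n\le 2N-2$, the map $f\colon K\times S^1\to L$ given by $f(u,v,t)=\ev(t\cdot v)$ has degree $\pm1$.
\end{Proposition}

\begin{proof}
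Since $\dim\FF_1<n$, a generic point $x\in L$ is not of the form $u(1)$ with $u\in\FF_1$. We may also assume that $x$ is a regular value of $f$ and of the map $u\mapsto u(1)$ on $\FF_0$. Then
\[
\FF_0(x)=\{u\in\FF_0\colon u(1)=x\}
\]
is an oriented $1$-manifold. Its only boundary point is the constant disk at $x$.

A non-compact end of $\FF_0(x)$ converges to some $u\in\FF_1$ with a single disk of index $N$ attached. Since $u(1)\ne x$, this disk is attached at $1\in\pa D$, and it carries the marked point, which is distinct from the node. Such configurations are exactly the points of $f^{-1}(x)$. They are transversely cut out, so by gluing each is the limit of exactly one end, with the sign of that point up to an overall convention. The signed count of ends and boundary points is zero, which proves the claim.
\end{proof}

\begin{Corollary}\label{cor:main}
If $n\le 2N-2$, then $H_*(L;\Lambda)=0$, and some $\beta\in G$ with $\xi(\beta)=1$ has centralizer of finite index.
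\end{Corollary}

\begin{proof}
A map of degree $\pm1$ is surjective on homology with any local coefficients, so the first statement follows from Lemma \ref{lem:circle}. Some component of $K\times S^1$ maps with non-zero degree. The image of its fundamental group has finite index, and centralizes the class of the circle factor.
\end{proof}

\section{The borderline dimension}\label{sec:border}

In this section $n=2N-1$. Now $\FF_2$ is a finite set, and $\FF_1$ need not be compact. We replace the cycle $\FF_1$ by a cohomology class on the infinite cyclic cover $\overline L$ determined by $\xi$. Let $T$ be the generator of the deck group. Let $R$ be the group of all functions $P\colon\Z\to\Z$, with $G$ acting by $(gP)(k)=P(k-\xi(g))$. Then
\[
H^*(L;R)=H^*(\overline L;\Z),
\]
and $T$ acts as an automorphism of the local system $R$.

\subsection{Capping the space of disks}
Let $\cS$ be obtained from $\MM\times[0,1]$ by attaching two copies $L_0$ and $L_1$ of $L$ along $\MM\times\{0\}$ and $\MM\times\{1\}$, in both cases by $\ev$. There are two maps $\pr,e\colon\cS\to L$. Both are the identity on $L_0$ and on $L_1$, and
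\[
\pr(v,t)=\ev(v),\qquad e(v,t)=\ev(t\cdot v).
\]
Transport along the paths $s\mapsto\ev(st\cdot v)$, $0\le s\le1$, identifies $e^*R$ with $\pr^*R$. Because $\xi=1$ on every orbit, this identification extends over $L_0$ as the identity and over $L_1$ as $T$, for a suitable choice of the generator $T$. Hence for $F\in H^*(L;R)$ we may regard $e^*F$ as a class in $H^*(\cS;\pr^*R)$, with
\begin{equation}\label{eq:restrict}
e^*F|_{L_0}=F,\qquad e^*F|_{L_1}=TF .
\end{equation}

Since $\dim\MM>n$, the relative fundamental class of $\MM\times[0,1]$ lifts uniquely to a class $[\cS]\in H_{n+N-1}(\cS;\Z)$. For any local system $\mathcal N$ on $L$, define
\[
\pr_!\colon H^k(\cS;\pr^*\mathcal N)\to H^{k-N+1}(L;\mathcal N),\qquad
\pr_!(c)\cap[L]=\pr_*(c\cap[\cS]).
\]
This map satisfies the projection formula, up to signs which will not matter.

Let $x$ be a regular value of $\ev$. The fiber $\pr^{-1}(x)$ is the suspension of the closed $(N-2)$-manifold $\ev^{-1}(x)$. For each lift $\bar x\in\overline L$ of $x$, the map $e$ lifts on this fiber to an $(N-1)$-cycle $\sigma_{\bar x}$ in $\overline L$. It is the cycle swept out by the boundaries of the disks through $x$. For $F\in H^{N-1}(L;R)$, the class $\pr_!e^*F$ lies in $H^0(L;R)=\Z$. Restricting to a small ball around $x$ gives
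\begin{equation}\label{eq:fiber}
\pr_!e^*F=\pm F(\sigma_{\bar x}).
\end{equation}

\subsection{The lifted complex}
We recall Damian's lifted Floer homology \cite{Damian1} in the pearl model of \cite{BC1}; see \cite{BC2,Zapolsky} for orientations and twisted coefficients. It is defined over $\Z$ because $L$ is spin and $N\ge3$. Fix generic data, including a Morse function on $L$ with a single minimum $x$, and let $(C_*,\pa)$ be the Morse complex of $\overline L$. There are maps $d_j\colon C_*\to C_{*+jN-1}$ such that
\[
d=\pa+qd_1+q^2d_2+\cdots
\]
is a differential on $C_*\otimes\Z[q^{\pm1}]$, where $|q|=-N$. This complex is acyclic, since $L$ is displaceable. The map $d_1$ counts pairs of flow lines joined by a disk of index $N$, lifted along a boundary arc. In particular $d_1\bar x$ represents $\pm\sigma_{\bar x}$.

\begin{Lemma}\label{lem:F}
There is $F\in H^{N-1}(L;R)$ with $\pr_!e^*F=1$.
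\end{Lemma}

\begin{proof}
The groups of total degree $1$, $0$, $-1$ and $-2$ are
\[
C_1\oplus qC_{N+1},\quad C_0\oplus qC_N,\quad qC_{N-1}\oplus q^2C_{2N-1},\quad qC_{N-2}\oplus q^2C_{2N-2}.
\]
Let $\varepsilon$ be the cochain of degree $0$ which is the augmentation on $C_0$ and vanishes on $qC_N$. It is a cocycle. An acyclic complex of free abelian groups has acyclic dual, so $\varepsilon=(F,F')\circ d$ for some Morse cochains $F$ and $F'$ of degrees $N-1$ and $2N-1=n$.

As $\overline L$ is connected and non-compact, $H^n(\overline L;\Z)=0$. Thus $F'=F''\circ\pa$ for some $F''$. Subtracting $(0,F'')\circ d$ from $(F,F')$, we may assume that $F'=0$. The equation $\varepsilon=(F,0)\circ d$ now says, on $qC_N$, that $F$ is a cocycle, and on $C_0$, that $F(d_1\bar x)=1$. By \eqref{eq:fiber}, one of $\pm F$ is as required.
\end{proof}

\subsection{Vanishing of Novikov homology}

\begin{Proposition}\label{prop:border}
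If $n=2N-1$, then $H^*(L;\Lambda)=0$, and some $\beta\in G$ with $\xi(\beta)=1$ has centralizer of finite index.
\end{Proposition}

\begin{proof}
The pairing
\[
\Lambda\otimes R\to\Lambda,\qquad \Big(\sum n_gg\Big)\otimes P\mapsto\sum P(\xi(g))\,n_gg
\]
is $G$-equivariant, and the constant function $1$ acts as the identity. We use it to form cup products. Fix $F$ as in Lemma \ref{lem:F}.

Suppose that $H^k(L;\Lambda)=0$ for $k<m$, and let $a\in H^m(L;\Lambda)$. Cover $\cS$ by open sets $U_0$ and $U_1$ which retract to $L_0$ and $L_1$, with $U_0\cap U_1\simeq\MM$. By Lemma \ref{lem:circle} and the Mayer--Vietoris sequence, restriction is an isomorphism
\[
H^*(\cS;\pr^*\Lambda)\cong H^*(L_0;\Lambda)\oplus H^*(L_1;\Lambda).
\]
So $\pr^*a=\alpha_0+\alpha_1$, where $\alpha_0$ vanishes on $U_1$ and $\alpha_1$ vanishes on $U_0$. By \eqref{eq:restrict}, the class $e^*F-\pr^*F$ vanishes on $U_0$, and $e^*F-\pr^*TF$ vanishes on $U_1$. A class vanishing on $U_0$ has zero product with a class vanishing on $U_1$. Therefore
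\[
\pr^*a\cup e^*F=\alpha_0\cup\pr^*F+\alpha_1\cup\pr^*TF .
\]
Applying $\pr_!$ gives
\[
a=\pm\,\pr_!(\alpha_0)\cup F\pm\pr_!(\alpha_1)\cup TF .
\]
The classes $\pr_!(\alpha_i)$ lie in $H^{m-N+1}(L;\Lambda)=0$. Hence $a=0$, and the first statement follows by induction on $m$.

For the second, write $\pr_*(e^*F\cap[\cS])\in H_n(L;R)$ as a sum of contributions from the components $\MM'$ of $\MM$. Let $\beta$ be the class of an orbit in $\MM'$, and let $L'\to L$ be the cover corresponding to its centralizer. By Lemma \ref{lem:circle}, $\ev|_{\MM'}$ lifts to $L'$. Capping $\MM'\times[0,1]$ with two copies of $L'$, we see that the contribution of $\MM'$ lies in the image of $H_n(L';R)$. This group vanishes if $L'$ is non-compact. The sum of the contributions is non-zero, so $L'$ is a finite cover for at least one component.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
Part (1) and the acyclicity in part (2) follow from Corollary \ref{cor:main}, Proposition \ref{prop:border} and Lemma \ref{lem:fp}. The torsion is trivial by Proposition \ref{prop:torsion}. The last sentence of the theorem is Proposition \ref{prop:degree}, after reversing the orientation of $K$ if necessary.

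For part (3) we use Farrell's fibering theorem \cite{Farrell}, in the following form due to Latour \cite{Latour} and Pajitnov \cite{Pajitnov}. Let $X$ be a closed connected manifold of dimension at least six, and let $\xi\colon\pi_1(X)\to\Z$ be a surjection with finitely presented kernel. Suppose that the Novikov complex of $\xi$ is acyclic, and that its torsion vanishes in the quotient of $K_1(\Lambda_+)$ by the units $\pm g$ and $1+(\text{terms with }\xi>0)$. Then $\xi$ is induced by a fibration $X\to S^1$. Parts (1) and (2) verify these hypotheses for $L$. \qed

\section{Constructing Lagrangians which do not fiber}\label{sec:examples}

Fix an even integer $N\ge2$.

\subsection{A pair of pants}
Use coordinates $(p_1,p_2,\theta_1,\theta_2)$ on $T^*T^2=\R^2\times(\R/2\pi\Z)^2$.

\begin{Lemma}\label{lem:pants}
There is a properly embedded Lagrangian surface $\Pi\subset T^*T^2$, diffeomorphic to a sphere with three punctures, which agrees in the region $|p|\ge1$ with the union of the half-cylinders
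\begin{align*}
E_1&=\{p_1=0,\ \theta_2=0,\ p_2>0\},\\
E_2&=\{p_2=0,\ \theta_1=0,\ p_1<0\},\\
E_3&=\{p_1+p_2=0,\ \theta_2=\theta_1+\pi,\ p_2<0\}.
\end{align*}
\end{Lemma}

\begin{proof}
This is the standard construction, compare \cite{Mikhalkin,Matessi}. For $U\in\C\setminus\{0,1\}$ put $V=1/(1-U)$ and
\[
(p_1,p_2,\theta_1,\theta_2)=(\log|U|,\ \log|V|,\ \arg V,\ -\arg U).
\]
This is a proper embedding. The form $dp_1\wedge d\theta_1+dp_2\wedge d\theta_2$ pulls back to $\operatorname{Im}(d\log U\wedge d\log V)=0$.

As $U$ tends to $1$, $0$ and $\infty$, the surface converges to $E_1$, $E_2$ and $E_3$ respectively, exponentially fast with all derivatives. So, in linear coordinates adapted to $E_i$, each end is the graph of an exponentially decaying closed $1$-form on $E_i$. The period of this form is constant and tends to zero, hence vanishes. The form therefore has an exponentially decaying primitive. Cut off the three primitives far out along the ends, and then multiply $p$ by a small constant.
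\end{proof}

\subsection{Spinning}
Let $R_\varphi\in SO(N)$ be rotation by $\varphi$ in each of the $N/2$ coordinate planes, and put
\[
g_\theta=e^{i\theta/2}R_{\theta/2}\in U(N).
\]
Since $R_\pi=-1$, this is $2\pi$-periodic in $\theta$. For $z=\sqrt\rho\,g_\theta x$, with $\rho>0$ and $x\in S^{N-1}\subset\R^N$, we have
\begin{equation}\label{eq:reduce}
z_1^2+\dots+z_N^2=\rho e^{i\theta},\qquad \lambda=\tfrac14\rho\,d\theta .
\end{equation}
In particular
\[
A=\{g_\theta x\colon x\in\R^N,\ |x|^2=N\}\subset\C^N
\]
is an embedded Lagrangian copy of $S^1\times S^{N-1}$; it is Polterovich's example \cite{Polterovich}. The loop $\theta\mapsto g_\theta x$ in $A$ has area $\pi N/2$. It has Maslov index $N$, because $g_\theta$ preserves $A$ and $(\det g_\theta)^2=e^{iN\theta}$.

Put $\rho_k=N+p_k$. Let $\Pi^\circ$ be the part of $\Pi$ on which $\rho_1,\rho_2>0$. It is again a three-punctured sphere. Define
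\[
Y^\circ=\big\{(\sqrt{\rho_1}\,g_{\theta_1}x,\ \sqrt{\rho_2}\,g_{\theta_2}y)\colon (p,\theta)\in\Pi^\circ,\ x,y\in S^{N-1}\big\}\subset\C^N\times\C^N,
\]
and let $Y$ be the closure of $Y^\circ$.

\begin{Lemma}\label{lem:Y}
The set $Y$ is an embedded Lagrangian submanifold, equal to $A\times\R^N$ outside a compact set. Its fundamental group is free on two generators, each of area $\pi N/2$ and Maslov index $N$. The sphere $S^{N-1}\subset\R^N$ in the end of $Y$ represents the trivial class in $\pi_1(Y)$ when $N=2$. Finally, $Y$ has a spin structure which is of product form on the end, with the bounding structure on this sphere.
\end{Lemma}

\begin{proof}
By \eqref{eq:reduce}, $Y^\circ$ is an embedded Lagrangian copy of $\Pi^\circ\times S^{N-1}\times S^{N-1}$. Over the three ends it is given as follows, where now $x,y\in\R^N$ are not unit vectors:
\begin{align*}
E_1&:\quad \{(g_\theta x,\,y)\colon |x|^2=N,\ |y|^2>N+1\},\\
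E_2&:\quad \{(x,\,g_\theta y)\colon |y|^2=N,\ 0<|x|^2<N-1\},\\
E_3&:\quad \{(g_\theta x,\,g_{\theta+\pi}y)\colon |x|^2+|y|^2=2N,\ 0<|y|^2<N-1\}.
\end{align*}
The first piece is the end of $A\times\R^N$. Taking the closure adds the locus $x=0$ to the second piece and the locus $y=0$ to the third. The same formulas then parametrize embedded copies of $S^1\times D^N\times S^{N-1}$ and $S^1\times S^{N-1}\times D^N$, since $\theta$ is recovered from the non-vanishing factor by \eqref{eq:reduce}. The two added loci are disjoint from each other and from $Y^\circ$. So $Y$ is an embedded Lagrangian.

Thus $Y$ is obtained from $\Pi^\circ\times S^{N-1}\times S^{N-1}$ by filling in the first sphere over one end and the second sphere over another. By van Kampen's theorem $\pi_1(Y)=\pi_1(\Pi^\circ)$; when $N=2$ the two fillings kill the two circle factors. This group is freely generated by loops around $E_1$ and $E_2$. Up to free homotopy and orientation, these are the loops $\theta\mapsto(g_\theta x,y)$ in $A\times\R^N$ and $\theta\mapsto(x,g_\theta y)$ in $\R^N\times A$. Each has area $\pi N/2$ and Maslov index $N$.

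The product of any spin structure on $\Pi^\circ$ with the bounding structures on the two spheres extends over both fillings.
\end{proof}

\subsection{Closing up the end}
Let $n\ge 2N$ and put $m=n-N\ge N$. Write $S^m=\{(x,y)\in\R^m\times\R\colon|x|^2+y^2=1\}$. For a unit vector $e_1\in\R^N$, the map
\[
S^m\to\C^N\times\C^m,\qquad (x,y)\mapsto\big(y\,e_1,\ (1+iy)x\big)
\]
is an isotropic embedding, whose second component is the Whitney immersion. Scaling the first component to zero shows that its symplectic normal bundle is trivial. By the isotropic neighborhood theorem, a neighborhood $\mathcal U$ of $\{0\}\times S^m$ in $\C^N\times T^*S^m$ embeds symplectically in $\C^n$.

Let $\Sigma$ be a point if $m=N$, and the sphere $S^{m-N}$ if $m>N$. Take a standard embedding $D^N\times\Sigma\subset S^m$. The closure $B$ of its complement is $D^N$ in the first case and $S^{N-1}\times D^{m-N+1}$ in the second.

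Identify the second factor of $\C^N\times\C^N$ with $T^*\R^N$, with $\R^N$ as the zero section. For small $\epsilon>0$, let $Y_0$ be the part of the rescaled Lagrangian $\epsilon Y$ which lies over $D^N$. It is a compact deformation retract of $\epsilon Y$, and it agrees with $\epsilon A\times\R^N$ near its boundary $\epsilon A\times S^{N-1}$. Hence
\[
L=(Y_0\times\Sigma)\ \cup\ (\epsilon A\times B)\ \subset\ \C^N\times T^*S^m
\]
is a closed embedded Lagrangian. It lies within distance $O(\epsilon)$ of $\{0\}\times S^m$. For small $\epsilon$ it is therefore contained in $\mathcal U$, and we regard it as a submanifold of $\C^n$.

\subsection{Proof of Theorem \ref{thm:examples}}
If $m=N$, then $L$ is obtained from $Y_0$ by filling in the sphere factor of its boundary, and Lemma \ref{lem:Y} shows that this does not change the fundamental group. If $m>N$, then
\[
L=(Y_0\times S^{m-N})\cup(\pa Y_0\times D^{m-N+1}).
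\]
In both cases the inclusion $Y_0\times\{\mathrm{pt}\}\to L$ induces an isomorphism on fundamental groups. So $\pi_1(L)$ is free of rank two. The spin structure of Lemma \ref{lem:Y}, multiplied by the bounding structure on $\Sigma$ when $m>N$, extends to $L$.

A loop in $Y_0\times\{\mathrm{pt}\}$ bounds a disk in $\mathcal U\cap(\C^N\times T^*D^N\times\{\mathrm{pt}\})$, for $\epsilon$ small. Its area and Maslov index may therefore be computed in $\epsilon Y$. By Lemma \ref{lem:Y}, both generators of $\pi_1(L)$ have area $\epsilon^2\pi N/2$ and Maslov index $N$. Thus $L$ is monotone, with minimal Maslov number $N$.

A connected finite cover of $L$ has free fundamental group of rank at least two. Every non-zero homomorphism from such a group to $\Z$ has infinitely generated kernel. For a fibration over the circle, this kernel would be the fundamental group of a closed manifold. So no finite cover fibers. \qed

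\appendix
\section{Torsion of the Novikov complex}\label{app}

Here we prove the remaining assertion of Theorem \ref{thm:rigid}. The invariance argument follows the treatments of Whitehead torsion in Floer theory by Sullivan \cite{Sullivan} and by Abouzaid and Kragh \cite{AK}.

\begin{Proposition}\label{prop:torsion}
Let $L\subset\C^n$ be closed, spin and monotone, with $N\ge4$. If the Novikov complex $\Lambda\otimes_{\Z[G]}C_*(\widetilde L)$ is acyclic, then its torsion is trivial in $K_1(\Lambda)/\pm G$.
\end{Proposition}

\subsection{The Floer complex over the group ring}
The space of paths in $\C^n$ from $L$ to $L$ has fundamental group $G\times G$. Consider the regular cover associated with the homomorphism
\[
G\times G\to G\times\Z,\qquad (g,h)\mapsto(g,\ \xi(g)-\xi(h)).
\]
By monotonicity, the action and the Maslov grading are defined on this cover. Both are $G$-invariant. A generator $q$ of $\Z$ lowers the grading by $N$ and the action by $\kappa N$.

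For a non-degenerate Hamiltonian $H$ and generic $J$, the lifted Floer complex $CF(H)$ of \cite{Damian1}, oriented as in \cite{Zapolsky}, is a graded complex of finitely generated free modules over $\mathcal R=\Z[G][q^{\pm1}]$. It has a basis of lifted chords, determined up to the units $\pm gq^j$, and it has the following properties.
\begin{enumerate}
\item Continuation maps are degree-preserving homotopy equivalences.
\item If $H$ displaces $L$, then $CF(H)=0$.
\item If $H$ is a sufficiently small extension of a Morse function on $L$, then the differential has the form $\pa+qd_1+q^2d_2+\cdots$, where $\pa$ is the Morse differential of $\widetilde L$ \cite{Oh1,Damian1}.
\end{enumerate}

Since $N$ is even, $CF(H)$ is a $\Z/2$-graded complex of $\mathcal R$-modules. It is contractible by (1) and (2). Choose a contraction $h$ with $h^2=0$, and let
\[
\tau(H)\in K_1(\mathcal R)/\langle\pm gq^j\rangle
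\]
be the class of the isomorphism $d+h$ from the odd part to the even part. This is independent of $h$. As for ordinary torsion, it is unchanged by an isomorphism which is triangular with diagonal entries $\pm1$. It is also unchanged on dividing by the subcomplex spanned by $x$ and $dx$, when $x$ is a basis element and some basis element has coefficient $\pm1$ in $dx$.

\begin{Lemma}\label{lem:simple}
For every non-degenerate $H$ we have $\tau(H)=0$.
\end{Lemma}

\begin{proof}
Choose basis elements with degrees in $\{0,\dots,N-1\}$. A degree-preserving map then has a block diagonal matrix with entries in $\Z[G]$, one block for each degree. Such a map is triangular if it equals the identity, up to signs, plus terms which lower the action. This applies to the continuation map for a change of $J$, so $\tau(H)$ does not depend on $J$.

Join $H$ to a displacing Hamiltonian by a generic path $H_s$. Each $H_s$ has finitely many chords. They are non-degenerate, except that for finitely many $s$ a single chord is of birth-death type. By (2), it suffices to show that $\tau(H_s)$ takes the same value at all non-degenerate $s$ near a given $s_0$.

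By Gromov--Floer compactness there is $\delta>0$ with the following property. For data sufficiently close to those at $s_0$, every Floer or continuation trajectory either stays near a single chord of $H_{s_0}$, or lowers the action by at least $\delta$. Trajectories of the first kind compute local Floer homology and its continuation maps. So their signed count is $\pm1$ for continuation near a non-degenerate chord. If $H_{s_0}$ is non-degenerate, the continuation maps are therefore triangular, and we are done.

Otherwise, on one side of $s_0$ there are two additional chords $x$ and $y$, whose actions are nearly equal. Their local Floer homology vanishes, so for suitable lifts
\[
dx=\pm y+(\text{terms of action lower by at least }\delta).
\]
No other translate $gy$ occurs in $dx$, since it has the same action as $y$. Divide by the subcomplex spanned by $x$ and $dx$. This does not change the torsion, and it replaces $y$ by terms of lower action. The continuation map from the other side of $s_0$, followed by the quotient map, is again triangular. Hence the torsions on the two sides agree.
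\end{proof}

\subsection{Proof of Proposition \ref{prop:torsion}}
Take $H$ as in (3), with the critical points as basis. The complex is then defined over $\Z[G][q]$. Let $\mathcal D$ be its extension of scalars to $\Lambda[[q]]$. The reduction of $\mathcal D$ modulo $q$ is the Novikov complex, which has a contraction $h_0$ by hypothesis. The null-homotopic chain map $dh_0+h_0d=1+O(q)$ is invertible, so $\mathcal D$ is contractible. Its torsion $\tau(\mathcal D)\in K_1(\Lambda[[q]])$ reduces modulo $q$ to the torsion of the Novikov complex.

By Lemma \ref{lem:simple}, the image of $\tau(\mathcal D)$ in $K_1(\Lambda((q)))$ is the class of a unit $\pm gq^j$. The splitting theorem of Pajitnov and Ranicki \cite{PR} provides, for any ring $\Lambda$, a homomorphism $K_1(\Lambda((q)))\to K_1(\Lambda)$ which sends the class of $q$ to zero and which restricts on $K_1(\Lambda[[q]])$ to reduction modulo $q$. Applying it, we find that the torsion of the Novikov complex is the class of $\pm g$. \qed

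\end{document}
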